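\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\slfrak}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\operatorname{tr}}

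\title[Nonclassical canonical bases]{Canonical bases for the nonclassical representations of quantum symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a canonical basis adapted to the nonclassical, or spinorial, representations of split quantum symmetric pair coideal subalgebras of symmetric Kac-Moody type. Its existence was conjectured by Bodish, Elias, and Rose. Modulo $2$ it is the part of Lusztig's canonical basis of the modified quantum group which is fixed by the Chevalley involution. In types $ADE$ its structure constants are traces of involutions on spaces whose dimensions are Lusztig's structure constants. We deduce a refined Peter-Weyl theorem and a crystal branching rule.
\end{abstract}

\maketitle

\section{Introduction}
Let $\gfrak$ be a Kac-Moody algebra with symmetric Cartan matrix $(a_{ij})_{i,j\in I}$. The bar involution of its quantized enveloping algebra singles out Lusztig's canonical basis $\dot\bB$ of the modified algebra $\dot U$. In finite type this basis has positive structure constants, and it displays all finite dimensional simple modules through the refined Peter-Weyl theorem \cite[Chapter 29]{Lus94}.

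Quantum symmetric pair coideal subalgebras $B_{\mathbf c,\mathbf s}\subset U_q(\gfrak)$ were introduced by G.~Letzter \cite{Let99} in finite type and by S.~Kolb \cite{Kol14} in general. M.~Balagovi\'c and Kolb determined the parameters for which they carry a bar involution \cite{BK15}. From this involution H.~Bao and W.~Wang built the $\imath$canonical bases \cite{BW18}, \cite{BW21}. Their stability was studied by H.~Watanabe \cite{Wat23}. In the quasi-split case the coideal subalgebras have been categorified by new $2$-categories \cite{BWW25}, and Y.~Shen recently proved positivity of the $\imath$canonical basis in type $AI$ \cite{She26}.

This theory concerns the modules obtained by restriction from $U_q(\gfrak)$. The split coideal subalgebra has a second family of modules, called nonclassical in \cite{IK05}. Up to a change of the sign of $q$ they are the analogs of spin representations, see Remark \ref{rem:spin}, and they occur in the centralizers of tensor powers of quantum spinors \cite{Wen20}. E.~Bodish, B.~Elias, and D.~Rose met them again in type $A$, when they equipped Khovanov-Rozansky homology with an involution \cite{BER24}. They introduced nonclassical divided powers,  and they conjectured that these are the rank one case of a canonical basis of the whole coideal subalgebra, compatible with the nonclassical modules. See \cite[Problem 1.16]{BER26} and the discussion following it. We construct this basis and show that it is governed by $\dot\bB$.

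To state the results, let $v$ be an indeterminate, set $q=-v^2$, and let $\cB\subset U_q(\gfrak)$ be generated by the elements
\begin{align}\label{eq:Xi}
  X_i=F_i+q^{-1}E_iK_i^{-1}+\frac{1-K_i^{-1}}{v+v^{-1}}\qquad\text{for } i\in I.
\end{align}
This is the split algebra $B_{\mathbf c,\mathbf s}$ for $c_i=-q^{-1}$ and $s_i=-1/(v+v^{-1})$. As soon as some $a_{ij}$ is odd, this value of $\mathbf s$ lies outside the parameter set of \cite{BK15}. Nevertheless $\cB$ is isomorphic to $B_{\mathbf c,\mathbf 0}$, and integrable $U_q(\gfrak)$-modules restrict to nonclassical modules over it. Let $\bB$ be the canonical basis of the negative half. Theorem \ref{thm:basis} provides a unique bar invariant integral basis $\{c_b\,|\,b\in\bB\}$ of $\cB$ which lifts $\bB$ in all integrable highest weight modules at once.

The same set $\bB$ labels the elements $\beta_b=b\diamond_0 b$ of $\dot\bB$ which are fixed by the Chevalley involution. Here $\dot U$ is taken at the parameter $v$, not $q$. Let $m_{b,b'}^{b''}$ be the coefficient of $c_{b''}$ in $c_bc_{b'}$, and let $M_{b,b'}^{b''}$ be the coefficient of $\beta_{b''}$ in $\beta_b\beta_{b'}$. By Theorem \ref{thm:mod2} one always has
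\begin{align}\label{eq:cong}
  m_{b,b'}^{b''}\equiv M_{b,b'}^{b''}\pmod 2.
\end{align}
Our main result, Theorem \ref{thm:main}, concerns $\gfrak$ of type $ADE$. It identifies the coefficients of $m_{b,b'}^{b''}$ with traces of involutions on spaces whose dimensions are the coefficients of $M_{b,b'}^{b''}$. In particular
\begin{align}\label{eq:pos}
  \tfrac12\big(M_{b,b'}^{b''}\pm m_{b,b'}^{b''}\big)\in\N_0[v,v^{-1}].
\end{align}
Hence every ideal of $\dot U$ spanned by a subset of $\dot\bB$ produces an ideal of $\cB$ spanned by a subset of $\{c_b\}$. In Corollary \ref{cor:PW} this yields simple $\cB$-modules $\mathcal E_\nu$ with bases indexed by the sets $\mathcal F_\nu$ of Chevalley fixed points in the crystals $\bB(\nu)$, together with the branching rule
\begin{align}\label{eq:branch}
  [V(\lambda):\mathcal E_\nu]=\#\{s\in\mathcal F_\nu\,|\,\varepsilon_i(s)\le\lambda(h_i)\text{ for all } i\in I\}.
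\end{align}
We do not prove \eqref{eq:pos} in infinite type, and we do not treat non-symmetric Cartan matrices.

Several ideas come from elsewhere. Traces of automorphisms are Lusztig's tool for folding Cartan data \cite[Chapter 11]{Lus94}, and reduction modulo a prime was used for the same purpose in \cite{SZ20}. Property \eqref{eq:pos} is modeled on a theorem of Lusztig and Vogan for Weyl groups \cite{LV12}. The idea that a Chevalley involution turns the $1$-morphisms $E_iF_i$ into nonclassical generators is due, in type $A$, to \cite{BER24}. The point of Theorem \ref{thm:main} is that the basis arising in this way is the one defined by the bar involution.

Section \ref{sec:basis} contains the construction of the basis and the proof of \eqref{eq:cong}. It uses no categorification. In Section \ref{sec:compare} we define a second basis by traces, show that the two bases agree, and draw the consequences. A determination of signs in rank two is deferred to Subsection \ref{sec:signs}.

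\section{The bar involution and the canonical basis}\label{sec:basis}
We first study the elements \eqref{eq:Xi} in rank one. The relations for $\cB$, its integral form, and the stability of its canonical basis all follow from this case.

\subsection{Preliminaries}
Set $\cA=\Z[v,v^{-1}]$ and let $R\subset\Q(v)$ be the ring of functions regular at $v=\infty$. We write $[n]$ and $[n]_q$ for the balanced quantum integers in $v$ and in $q=-v^2$, and we abbreviate
\begin{align*}
  \kappa=[2]_q=2-[2]^2.
\end{align*}
We use two quantized enveloping algebras $U_q$ and $U_v$ of $\gfrak$. Both are defined over $\Q(v)$, with the conventions of \cite{Lus94}. In particular
\begin{align*}
  \Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i.
\end{align*}
Let $\bff$ be Lusztig's algebra, with generators $f_i$ and canonical basis $\bB$, and let $|b|$ be the height of $b\in\bB$.

For dominant $\lambda$ let $V(\lambda)$ be the simple $U_q$-module with highest weight vector $\eta_\lambda$. Its canonical basis is identified with a subset $\bB(\lambda)\subseteq\bB$. This subset spans the integral form $V(\lambda)_\cA$ over $\cA$ and the lattice $L(\lambda)$ over $R$. The corresponding $U_v$-module is denoted by $V_v(\lambda)$.

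Let $*$ be the linear anti-involution of $U_q$ which fixes $K_i$ and exchanges $F_i$ with $D_i=q^{-1}E_iK_i^{-1}$. It fixes $X_i$. It is the adjoint for a symmetric form on $V(\lambda)$ which satisfies
\begin{align}\label{eq:orth}
  (b,b')\in\delta_{b,b'}+v^{-1}\Z[v^{-1}]\qquad\text{for } b,b'\in\bB(\lambda),
\end{align}
see \cite[19.1, 19.3]{Lus94}. Finally, one has
\begin{align}\label{eq:cop}
  \Delta(X_i)=X_i\ot K_i^{-1}+1\ot X_i.
\end{align}

\subsection{Divided powers}
In this subsection $\gfrak=\slfrak_2$ and we drop the index $i$. For $n\in\Z$ define
\begin{align*}
  \theta_n=\frac{1-(-1)^n[2n+1]}{[2]}.
\end{align*}
Then $\theta_{-1}=\theta_0=0$ and $\theta_{n+1}+\theta_{n-1}=\kappa\theta_n+[2]$. Hence $\theta_n$ is a bar invariant element of $\cA$. One has $\theta_n\equiv[n][n+1]$ modulo $2$, so the $\theta_n$ with $n\ge0$ are distinct even modulo $2$. As in \cite{BER24}, up to normalization, we set
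\begin{align*}
  x^{(n)}=\frac{(x-\theta_0)(x-\theta_1)\cdots(x-\theta_{n-1})}{[n]_q!}\in\Q(v)[x].
\end{align*}
The symbols $E^{(n)}$, $F^{(n)}$, and $f^{(n)}$ keep their usual meaning. Let $P_m(y,x)$ be the determinant of $y-xK^{-1}-X$ on $V(m)$.

\begin{lem}\label{lem:rank1}
\begin{enumerate}
\item One has $P_m(y,\theta_n)=\prod_{k=0}^m(y-\theta_{n+m-2k})$. In particular $P_m(0,0)=0$, and the coefficients of $P_m$ are bar invariant.
\item For every weight $\mu$ the element $X^{(n)}1_\mu$ lies in the $\cA$-form of $\dot U_q$. Moreover $X^{(n)}V(m)=0$ for $n>m$.
\item If a linear form $\phi$ on $V(m)$ vanishes on $XV(m)$, then $\phi(F^{(k)}\eta_m)\in v^{-k}R\,\phi(\eta_m)$.
\end{enumerate}
\end{lem}
\begin{proof}
On $V(1)$ the element $xK^{-1}+X$ acts by the matrix
\begin{align*}
  N(x)=\begin{pmatrix}q^{-1}x+v^{-1}&1\\1&qx+v\end{pmatrix}.
\end{align*}
Hence $P_1(y,x)=x^2+y^2-\kappa xy-[2](x+y)$. This polynomial is symmetric and vanishes at $(\theta_{-1},\theta_0)$. The recursion for $\theta_n$ now gives (1) for $m=1$. By \eqref{eq:cop} the general case follows from $V(m)\ot V(1)\cong V(m+1)\oplus V(m-1)$.

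The entries of $N(x)^{(n)}$ are polynomials of degree at most $n$. By (1) and the Cayley-Hamilton theorem they vanish at $\theta_0,\dots,\theta_{n-2}$. Therefore
\begin{align}\label{eq:divcop}
  N(x)^{(n)}=x^{(n)}\operatorname{diag}(q^{-n},q^n)+x^{(n-1)}N'
\end{align}
for a matrix $N'$ which is independent of $x$. Set $x=\theta_{n-1}$. The eigenvalue $\theta_{n-2}$ of $N(\theta_{n-1})$ is a root of $y^{(n)}$, so $N'$ is a multiple of $N(\theta_{n-1})-\theta_{n-2}$. The off-diagonal entries of $N(x)^{(n)}$ have leading term $x^{n-1}[n]_q/[n]_q!$. Hence this multiple is $1$, and $N'$ has entries in $\cA$.

By \eqref{eq:divcop} and induction on $m$, the element $X^{(n)}$ preserves $V(1)_\cA^{\ot m}$ and annihilates it if $n>m$. The integral form of $V(m)\ot V(m')$ is a submodule of $V(1)_\cA^{\ot(m+m')}$ and a direct summand over $\cA$. These tensor products detect the $\cA$-form of $\dot U_q$ by \cite[25.2.1]{Lus94}. This proves (2).

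The vector $\eta_m$ generates $V(m)$ under $X$, so $\phi$ is determined by $\phi(\eta_m)$. The row vector $\phi_1=(1,-v^{-1})$ satisfies $\phi_1N(0)=0$. Hence $\phi$ is the restriction of $\phi(\eta_m)\phi_1^{\ot m}$ to $V(m)\subseteq V(1)^{\ot m}$. The vector $F^{(k)}\eta_m$ is a $\Z[q^{-1}]$-linear combination of standard tensors with $k$ factors of weight $-1$, which gives (3).
\end{proof}

\subsection{Generators and relations}
We return to general $\gfrak$. For a polynomial $P=\sum p_{kl}y^kx^l$ write $P[a;b]=\sum p_{kl}a^kba^l$. Filter $\cB$ by the length of words in the $X_i$. For $B_{\mathbf c,\mathbf 0}$ the following presentation is a form of the Serre relations in \cite{BK15}, \cite{CLW21}.

\begin{prop}\label{prop:rel}
The algebra $\cB$ has defining relations
\begin{align}\label{eq:serre}
  P_{-a_{ij}}\big[X_i;\,X_j-1/[2]\big]=0\qquad\text{for } i\ne j,
\end{align}
and its associated graded algebra is $\bff$. In particular, $\cB$ has a ring involution $u\mapsto\overline u$ with $\overline v=v^{-1}$ and $\overline{X_i}=X_i$.
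\end{prop}
\begin{proof}
Set $B_i=F_i+D_i$ and $Y_i=B_i+1/[2]$. The $Y_i$ generate $B_{\mathbf c,\mathbf 0}$ and satisfy
\begin{align}\label{eq:copY}
  \Delta(Y_i)=Y_i\ot K_i^{-1}+1\ot X_i.
\end{align}
Consider the adjoint action $u\cdot a=u_{(2)}aS^{-1}(u_{(1)})$ of the $i$-th copy of $U_q(\slfrak_2)$. One has $E_i\cdot F_j=0=F_i\cdot D_j$. By the quantum Serre relations, each of $F_j$ and $D_j$ generates a copy of $V(-a_{ij})$. For any $U_q$-module $V$ the map $w\ot a\mapsto aw$ from $V\ot V(-a_{ij})$ to $V$ is a module map. Hence \eqref{eq:copY} and the Cayley-Hamilton theorem give $P_{-a_{ij}}[Y_i;B_j]=0$. Thus the $Y_i$ satisfy \eqref{eq:serre}.

The top degree part of $P_m$ is $\prod_k(y-q^{m-2k}x)$, so the top degree part of \eqref{eq:serre} is the quantum Serre relation. A word of length $n$ in the $Y_i$ equals the same word in the $F_i$ plus terms of principal degree greater than $-n$. It follows that \eqref{eq:serre} is a presentation of $B_{\mathbf c,\mathbf 0}$ and that the associated graded algebra is $\bff$.

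As $P_m(0,0)=0$, there is a character $\chi$ with $\chi(Y_i)=0$. By \eqref{eq:copY} the homomorphism $(\chi\ot\mathrm{id})\Delta$ sends $Y_i$ to $X_i$. It is injective by the same comparison of leading terms. The last claim follows from Lemma \ref{lem:rank1}.(1).
\end{proof}

For $a_{ij}=0$ Relation \eqref{eq:serre} says that $X_i$ and $X_j$ commute. For $a_{ij}=-1$ we insert $X_i^2=\kappa X_i^{(2)}+[2]X_i$ and recover a relation of \cite{BER24},
\begin{align}\label{eq:cubic}
  X_iX_jX_i=X_i^{(2)}X_j+X_jX_i^{(2)}-[2]X_i^{(2)}+X_i.
\end{align}

\begin{rema}\label{rem:spin}
The $\cB$-module $V(\lambda)$ is the $B_{\mathbf c,\mathbf 0}$-module $\chi\ot V(\lambda)$. Assume that $\gfrak$ is simply laced, and let $\gamma_i$ be matrices with $\gamma_i^2=1$ and $\gamma_i\gamma_j=(-1)^{a_{ij}}\gamma_j\gamma_i$. The elements $\gamma_i\ot(X_i-1/[2])$ then satisfy the relations of the $B_i$ with $q$ replaced by $v^2$. Their eigenvalues $\pm[2n+1]/[2]$ become half-integers at $v=1$. In this sense the nonclassical modules are spinorial.
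\end{rema}

\subsection{The canonical basis}
Let $\cB_\cA$ be the $\cA$-subalgebra generated by all $X_i^{(n)}$. It is stable under $*$ and under the bar involution. By Lemma \ref{lem:rank1}.(2) it preserves each $V(\lambda)_\cA$.

\begin{thm}\label{thm:basis}
There is a unique $\cA$-basis $\{c_b\,|\,b\in\bB\}$ of $\cB_\cA$ such that $\overline{c_b}=c_b$ and such that, for all dominant $\lambda$,
\begin{align*}
  c_b\eta_\lambda&\in b+\sum_{|b'|<|b|}v^{-1}\Z[v^{-1}]\,b' &&\text{if } b\in\bB(\lambda),\\
  c_b\eta_\lambda&=0&&\text{if } b\notin\bB(\lambda).
\end{align*}
For $b=f_i^{(n)}$ one has $c_b=X_i^{(n)}$.
\end{thm}
\begin{proof}
\textbf{Step 1.} The term of lowest principal degree in $X_i^{(n)}$ is $F_i^{(n)}$. Induction on height gives $V(\lambda)_\cA=\cB_\cA\eta_\lambda$. By Lemma \ref{lem:rank1}.(2) the left ideal
\begin{align}\label{eq:ann}
  \cJ_\lambda=\sum_{i\in I}\cB X_i^{(\lambda(h_i)+1)}
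\end{align}
annihilates $\eta_\lambda$. Passing to associated graded spaces, one sees that $\cB/\cJ_\lambda\cong V(\lambda)$.

The ideal $\cJ_\lambda$ is bar invariant. Hence the bar involution of $\cB$ descends to $V(\lambda)_\cA$, where it sends $b\in\bB(\lambda)$ to $b$ plus terms of smaller height. By \cite[24.2.1]{Lus94} there is a unique invariant vector $b^\lambda\in b+\sum_{|b'|<|b|}v^{-1}\Z[v^{-1}]b'$. Moreover, $V(\lambda)_\cA\cap v^{-1}L(\lambda)$ contains no nonzero invariant vector. Set $b^\lambda=0$ for $b\notin\bB(\lambda)$.

\textbf{Step 2.} For dominant $\nu$ one has $\cJ_{\lambda+\nu}\subseteq\cJ_\lambda$. This gives a $\cB$-linear map $\pi:V(\lambda+\nu)\to V(\lambda)$ which respects the integral forms and the bar involutions. For $\lambda=0$ it is a linear form $\phi$ on $V(\nu)$ which vanishes on all $X_iV(\nu)$. As in \cite{BW18}, \cite{Wat23}, stability reduces to the claim that
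\begin{align}\label{eq:phi}
  \phi(b)\in v^{-1}R\qquad\text{for all } b\in\bB(\nu)\setminus\{1\}.
\end{align}
Choose $i$ with $b\in F_iV(\nu)$. Then $b=\sum_{k\ge1}F_i^{(k)}u_k$ for weight vectors $u_k\in L(\nu)$ with $E_iu_k=0$. By induction on height $\phi(u_k)\in R$, and \eqref{eq:phi} follows from Lemma \ref{lem:rank1}.(3).

By \eqref{eq:cop} the map $\pi$ is the composition of $\phi\ot\mathrm{id}$ with the embedding of $V(\lambda+\nu)$ into $V(\nu)\ot V(\lambda)$. This embedding sends $b$ into $L(\nu)\ot L(\lambda)$ by \cite[25.1.2]{Lus94}, and the component with first factor $\eta_\nu$ is $\eta_\nu\ot b^-\eta_\lambda$. Hence $\pi(b)\equiv b^-\eta_\lambda$ modulo $v^{-1}L(\lambda)$. By Step 1 we get $\pi(b^{\lambda+\nu})=b^\lambda$.

\textbf{Step 3.} If $\lambda(h_i)\ge n$ for all $i$, then $u\mapsto u\eta_\lambda$ is a bijection from the $n$-th filtered piece of $\cB$ to the vectors of height at most $n$. For $|b|\le n$ let $c_b$ be the preimage of $b^\lambda$. By Step 1 it is bar invariant and lies in $\cB_\cA$. By Step 2 it satisfies $c_b\eta_\lambda=b^\lambda$ for all $\lambda$. Applying elements of $\cB_\cA$ to $\eta_\lambda$ for large $\lambda$ shows that the $c_b$ form an $\cA$-basis and that they are unique.

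If $b=f_i^{(n)}$ then $b^\lambda$ lies in the bar invariant subspace $\Q(v)[X_i]\eta_\lambda$. Hence $c_b-X_i^{(n)}$ is a polynomial in $X_i$ of degree less than $n$. It annihilates $\eta_\lambda$ when $\lambda(h_i)=n-1$, so it is zero.
\end{proof}

\begin{lem}\label{lem:star}
The anti-involution $*$ permutes the set $\{\pm c_b\,|\,b\in\bB\}$.
\end{lem}
\begin{proof}
Let $\tau(u)\in\Q((v^{-1}))$ be the limit of $(\eta_\lambda,u\eta_\lambda)$ as all $\lambda(h_i)$ tend to infinity. In this limit $K_i^{-1}$ acts as zero on vectors of bounded height. Hence $X_i-1/[2]$ acts as $F_i+D_i$, and
\begin{align*}
  D_iF_j=q^{a_{ij}}F_jD_i+\delta_{ij}(1-q^{-2})^{-1}.
\end{align*}
The value of $\tau$ on a word in the $X_i-1/[2]$ is therefore a sum over all matchings of equal letters by chords. Each chord contributes a factor $(1-q^{-2})^{-1}$, and each crossing of an $i$-chord with a $j$-chord contributes $q^{a_{ij}}$, compare \cite{BWW25}, \cite[Proposition 2.4]{She26}. This sum is invariant under rotation of the word, so $\tau$ is a trace.

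By \eqref{eq:orth} one has $\tau(c_b^*c_{b'})\in\delta_{b,b'}+v^{-1}\Q[[v^{-1}]]$. Thus $c_b^*$ is integral and bar invariant, and its square norm $\tau(c_bc_b^*)$ is $1$ modulo $v^{-1}$. Its coordinates are therefore integers whose squares sum to $1$.
\end{proof}

\subsection{Reduction modulo $2$}
Let $\bA$ be the $\cA$-form of $1_0\dot U_v1_0$. Its canonical basis consists of the elements $b\diamond_0b'$ where $b$ and $b'$ have equal weight. Let $\omega$ be the Chevalley involution, which exchanges $E_i$ and $F_i$. Consider the module ${}^\omega V_v(\lambda)\ot V_v(\lambda)$ and its vector $z_\lambda=\eta_\lambda\ot\eta_\lambda$. By \cite[25.2.1]{Lus94} the element $b\diamond_0b'$ annihilates $z_\lambda$ unless $b,b'\in\bB(\lambda)$. In that case it sends $z_\lambda$ to $b\ot b'$ plus a combination of lower terms with coefficients in $v^{-1}\Z[v^{-1}]$.

The flip of the two tensor factors intertwines the actions of $u$ and $\omega(u)$. Hence $\omega(b\diamond_0b')=b'\diamond_0b$, and the fixed basis elements are the $\beta_b=b\diamond_0b$. Define
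\begin{align*}
  \cT=\{u\in\bA\,|\,\omega(u)=u\}\big/\{u+\omega(u)\,|\,u\in\bA\}.
\end{align*}
This is an algebra over $\F_2[v,v^{-1}]$ with basis $\{\beta_b\}$ and structure constants $M_{b,b'}^{b''}$ modulo $2$.

\begin{thm}\label{thm:mod2}
The map $c_b\mapsto\beta_b$ is an algebra isomorphism $\cB_\cA/2\cB_\cA\to\cT$.
\end{thm}
\begin{proof}
In the integral form of ${}^\omega V_v(\lambda)\ot V_v(\lambda)$, consider the symmetric tensors modulo all tensors $w\ot w'+w'\ot w$. This is a $\cT$-module with basis $\{b\ot b\}$. We identify it with $V(\lambda)_\cA/2V(\lambda)_\cA$ by $b\ot b\mapsto b$. For $g\in\cA$ one has $g(v)^2\equiv g(q)$ modulo $2$. Hence $w\mapsto w\ot w$ is additive and intertwines the actions of the generators $E_i,F_i$ of $U_v$ with those of $U_q$.

If $K_iw=v^nw$ then
\begin{align*}
  E_iF_i(w\ot w)={}&F_iw\ot F_iw+v^{-2n-2}E_iw\ot E_iw\\
  &+v^{-n}\big(F_iE_iw\ot w+w\ot E_iF_iw\big).
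\end{align*}
In the quotient the second line equals $v^{-n}[n]\,w\ot w$, and $v^{-n}[n]\equiv(1-q^{-n})/[2]$ modulo $2$. Thus $E_iF_i1_0$ acts as $X_i$. The elements $e_{i,n}=E_i^{(n)}F_i^{(n)}1_0$ are the $\beta_b$ with $b=f_i^{(n)}$, and they satisfy
\begin{align}\label{eq:EF}
  e_{i,1}e_{i,n}=[n+1]^2e_{i,n+1}+[n][n+1]e_{i,n}.
\end{align}
Hence $e_{i,n}$ acts as $X_i^{(n)}$.

Both algebras act faithfully on the sum of these modules over all $\lambda$. We obtain an injective homomorphism $\cB_\cA/2\cB_\cA\to\cT$ which commutes with the bar involutions. Let $\sum g_{b'}\beta_{b'}$ be the image of $c_b$. The $g_{b'}$ are bar invariant. Application to $z_\lambda$ for large $\lambda$ gives $g_{b'}\in\delta_{b,b'}+v^{-1}\F_2[v^{-1}]$, and hence $g_{b'}=\delta_{b,b'}$.
\end{proof}

\section{Comparison with Lusztig's canonical basis}\label{sec:compare}
From now on $\gfrak$ is of finite type $ADE$. A congruence cannot show that a structure constant vanishes. To go beyond Theorem \ref{thm:mod2} we construct a second basis of $\cB_\cA$ for which \eqref{eq:pos} holds by definition, and we then prove that it agrees with $\{c_b\}$.

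\subsection{A basis defined by traces}\label{sec:traces}
Consider the Khovanov-Lauda $2$-category of $\gfrak$ over $\C$, as defined in \cite[Definition 3.1]{KL10}. Let $\cC$ be the idempotent completion of its monoidal category of endomorphisms of the weight $0$. Besides the defining relations we use two facts.
\begin{enumerate}
\item[(U1)] The category $\cC$ is Krull-Schmidt and its split Grothendieck ring is $\bA$. The classes of the self-dual indecomposable objects form the canonical basis \cite[Theorem A]{Web15}. The choice of scalars in the definition is immaterial for Dynkin diagrams without cycles \cite{Lau20}.
\item[(U2)] There are three commuting involutions $\omega$, $\sigma$, $\psi$ of $\cC$, see \cite[3.3.2]{KL10}. The functor $\omega$ is monoidal and lifts the Chevalley involution. It reverses all orientations and multiplies crossings of two equally labeled strands by $-1$. The functor $\sigma$ reverses the order of products. The duality $\psi$ reflects diagrams in a horizontal axis and lifts the bar involution.
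\end{enumerate}

Following \cite[11.1]{Lus94}, consider pairs $(Y,\varphi)$ where $\varphi:\omega Y\to Y$ satisfies $\varphi\circ\omega(\varphi)=\mathrm{id}$. Let $K$ be their split Grothendieck ring, modulo the relations $[Y,-\varphi]=-[Y,\varphi]$ and $[Y\oplus\omega Y,\mathrm{flip}]=0$. Let $t$ act on $K$ by the grading shift. An indecomposable object which is isomorphic to its image under $\omega$ gives a class in $K$, unique up to sign. By (U1) these classes yield a $\Z[t,t^{-1}]$-basis of $K$ indexed by $\bB$. The coordinates of $[Y,\varphi]$ are the graded traces of the involutions which $\varphi$ induces on the multiplicity spaces of $Y$.

We adjust the signs in $K$ by a parity. Choose an integral bilinear form on the root lattice with $\langle\alpha_i,\alpha_j\rangle+\langle\alpha_j,\alpha_i\rangle=a_{ij}$. Give $E_i1_\mu$ the parity $\langle\alpha_i,\mu\rangle$ and $F_i1_\mu$ the parity $\langle\mu,\alpha_i\rangle$. The degree of each dot, crossing, cup, and cap is congruent to the difference of the parities of its source and target. Hence $K=K_{\overline0}\oplus K_{\overline1}$, the basis is homogeneous, and both $t$ and the class of $E_iF_i1_0$ are odd. Define
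\begin{align*}
  \cK=K_{\overline0}\oplus\sqrt{-1}\,K_{\overline1},\qquad v=\sqrt{-1}\,t.
\end{align*}
Then $t^2=q$, and $\cK$ is an $\cA$-algebra with a basis $\{k_b\,|\,b\in\bB\}$ which is defined up to signs. By construction the coefficient $\widetilde m_{b,b'}^{b''}$ of $k_{b''}$ in $k_bk_{b'}$ satisfies
\begin{align}\label{eq:dom}
  \tfrac12\big(M_{b,b'}^{b''}\pm\widetilde m_{b,b'}^{b''}\big)\in\N_0[v,v^{-1}].
\end{align}
In particular $\cK/2\cK=\cT$. The following statement is proved in Subsection \ref{sec:signs}.

\begin{prop}\label{prop:iso}
There is an $\cA$-algebra isomorphism $\cB_\cA\to\cK$ which sends $X_i^{(n)}$ to $\pm k_{f_i^{(n)}}$. Under this identification $\overline{k_b}=\pm k_b$, and $*$ permutes the set $\{\pm k_b\}$.
\end{prop}

We identify $\cK$ with $\cB_\cA$. By Theorem \ref{thm:mod2} one has
\begin{align}\label{eq:ck}
  k_b\equiv c_b\pmod{2\cB_\cA}.
\end{align}

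\subsection{Cells}\label{sec:cells}
Let $\bB(\nu)_0$ be the canonical basis of the zero weight space $V_v(\nu)_0$. We recall the refined Peter-Weyl theorem from \cite[29.3]{Lus94}, \cite[Section 4]{Lus95}, \cite[Section 10]{Kas94}. The canonical basis of $\bA$ can be written as $\{\beta^\nu_{rs}\}$, with $\nu$ dominant and $r,s\in\bB(\nu)_0$, such that the following hold.
\begin{enumerate}
\item[(C1)] The $\beta^\mu_{rs}$ with $\mu\ge\nu$ span a two-sided ideal. Modulo those with $\mu>\nu$, the $\beta^\nu_{rs}$ with fixed $s$ span a left module. It is isomorphic to $V_v(\nu)_0$ via $\beta^\nu_{rs}\mapsto r$, and $\beta^\mu_{r's'}$ annihilates it unless $\mu\le\nu$.
\item[(C2)] Set $a_\nu=(\nu,\nu)/2$. The matrix of $v^{-a_\nu}\beta^\mu_{rs}$ on $V_v(\nu)_0$ has entries in $\Z[v^{-1}]$. Its constant term is the matrix unit $e_{rs}$ if $\mu=\nu$, and it is zero otherwise.
\item[(C3)] One has $\beta^\nu_{rs}z_\lambda\ne0$ if and only if $\varepsilon_i(s)\le\lambda(h_i)$ for all $i\in I$.
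\end{enumerate}
Here $\varepsilon_i$ is the usual crystal function. Property (C2) expresses that the decomposition of ${}^\omega V_v(\lambda)\ot V_v(\lambda)$ into simple modules respects crystal bases.

The isomorphism ${}^\omega V_v(\nu)\cong V_v(-w_0\nu)$ induces a bijection $\iota:\bB(\nu)\to\bB(-w_0\nu)$ which negates weights \cite[21.1.2]{Lus94}. If $\nu=-w_0\nu$, let $\mathcal F_\nu\subseteq\bB(\nu)_0$ be its set of fixed points. Otherwise set $\mathcal F_\nu=\emptyset$. By (C2) the involution $\omega$ sends $\beta^\nu_{rs}$ to $\beta^{-w_0\nu}_{\iota r,\iota s}$. We obtain a bijection
\begin{align}\label{eq:RSK}
  \bB\cong\bigsqcup_\nu\mathcal F_\nu\times\mathcal F_\nu,
\end{align}
and we write $k^\nu_{rs}$ and $c^\nu_{rs}$ accordingly.

Assume that $\mathcal F_\nu\neq\emptyset$ and fix one of its elements as second index. By (C1) and \eqref{eq:dom} the corresponding $k^\nu_{rs}$ form a basis of a left subquotient of $\cK$. Let $\mathcal E_\nu$ be its extension to $\Q(v)$, and let $\rho^\nu=(\rho^\nu_{rs})$ be the matrix representation. By (C2) and \eqref{eq:dom},
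\begin{align}\label{eq:units}
  v^{-a_\nu}\rho^\nu(k^\mu_{rs})\equiv\pm\delta_{\mu,\nu}\,e_{rs}\pmod{v^{-1}\Z[v^{-1}]}.
\end{align}
Let $\cO$ be the $\Q(v)$-span of the coordinate functions $k_b^\vee$. Each $\rho^\nu$ vanishes on $k^\mu_{rs}$ unless $\mu\le\nu$. Hence \eqref{eq:units} implies that the functions $\rho^\nu_{rs}$ form a basis of $\cO$. In particular the $\mathcal E_\nu$ are absolutely simple and pairwise non-isomorphic.

\subsection{The two bases coincide}
Both bases are integral and, up to sign, bar invariant. What has to be compared is their behavior at $v=\infty$. The congruence \eqref{eq:ck} bounds degrees from below, while \eqref{eq:dom} bounds them from above.

\begin{thm}\label{thm:main}
Let $\gfrak$ be of type $ADE$. Then $c_b=\pm k_b$ for all $b\in\bB$. In particular, the structure constants of the basis $\{c_b\}$ satisfy \eqref{eq:pos}.
\end{thm}
\begin{proof}
\textbf{Step 1.} By \eqref{eq:dom} the $k_b$ with $b\notin\bB(\lambda)$ span a left ideal. It contains the generators \eqref{eq:ann} of $\cJ_\lambda$ and has the same codimension, so it equals $\cJ_\lambda$. Hence $\cO$ is the union of the spaces $V(\lambda)^*=(\cB/\cJ_\lambda)^*$, and the coordinate functions $c_b^\vee$ form a second basis of $\cO$.

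By \eqref{eq:orth} the form on $V(\lambda)$ is anisotropic. Thus $V(\lambda)$ is a semisimple $\cB$-module. The simple summands of the modules $V(\lambda)$ are exactly the $\mathcal E_\nu$, and each $\ker\rho^\nu$ is stable under $*$.

\textbf{Step 2.} Call a matrix bounded if its entries lie in $R$. By \eqref{eq:units} the bounded matrices on $\mathcal E_\nu$ form the $R$-span of the matrices $v^{-a_\nu}\rho^\nu(k_b)$. As $*$ permutes $\{\pm k_b\}$ and preserves $\ker\rho^\nu$, boundedness of $\rho^\nu(u)$ implies boundedness of $\rho^\nu(u^*)$.

Suppose that $\rho^\nu(u)$ is bounded for every $\mathcal E_\nu$ occurring in $V(\lambda)$. Then the trace of $u^*u$ on $V(\lambda)$ lies in $R$. Let $d$ be the largest degree of an entry of the matrix of $u$ in the basis $\bB(\lambda)$. By \eqref{eq:orth} the coefficient of $v^{2d}$ in this trace is a nonzero sum of squares. Hence $d\le0$, that is, $u$ preserves $L(\lambda)$.

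Now let $\mathcal E_\nu$ occur in $V(\lambda)$. Choose $u$ with $\rho^\nu(u)=e_{rr}$ which annihilates all other constituents. By \eqref{eq:units} the constant term of $\rho^\nu(u^*)$ is zero or, up to sign, a matrix unit. The element $u$ acts on $L(\lambda)$ as a nonzero idempotent, so the trace of $u^*u$ has positive constant term. This trace is a positive multiple of $\rho^\nu_{rr}(u^*)$. Therefore $\rho^\nu(u^*)\equiv e_{rr}$, and $v(u-u^*)$ preserves $L(\lambda)$. Thus $u$ and $u^*$ induce the same orthogonal projection on $L(\lambda)/v^{-1}L(\lambda)$.

\textbf{Step 3.} Let $\cO_R$ be the $R$-span of the $c_b^\vee$, and declare their classes in $\cO_R/v^{-1}\cO_R$ to be orthonormal. With respect to the basis $\{\rho^\mu_{r's'}\}$ of $\cO$, let $\Pi^\nu_r$ be the projection onto the $r$-th row of $\rho^\nu$. Let $\widetilde\Pi^\nu_r$ be the projection onto the $r$-th column. On any finite dimensional subspace they are given by $g\mapsto g(u\,\cdot\,)$ and $g\mapsto g(\,\cdot\,u)$, with $u$ as in Step 2 for large $\lambda$.

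By Step 2 the map $\Pi^\nu_r$ preserves $\cO_R$ and induces an orthogonal projection on $\cO_R/v^{-1}\cO_R$. The map $\widetilde\Pi^\nu_r$ is conjugate under $*$ to $g\mapsto g(u^*\,\cdot\,)$. By Lemma \ref{lem:star} it has the same two properties.

\textbf{Step 4.} Fix $b$ and write $c_b^\vee=\sum g^\nu_{rs}\rho^\nu_{rs}$ with $g^\nu_{rs}\in\Q(v)$. Applying $\Pi^\nu_r\widetilde\Pi^\nu_s$ gives $g^\nu_{rs}\rho^\nu_{rs}\in\cO_R$, and hence
\begin{align*}
  g^\nu_{rs}\,\rho^\nu_{rs}(c^\nu_{rs})\in R.
\end{align*}
By \eqref{eq:ck} and \eqref{eq:units} the coefficient of $v^{a_\nu}$ in $\rho^\nu_{rs}(c^\nu_{rs})\in\cA$ is odd, so it is nonzero. Therefore $g^\nu_{rs}\in v^{-a_\nu}R$. Using \eqref{eq:units} again we obtain $c_b^\vee(k_{b'})\in R$ for all $b'$.

On the other hand, $c_b^\vee(k_{b'})$ lies in $\cA$ and is bar invariant up to sign. Hence it is an integer. Both families are $\cA$-bases, so the transition matrix is invertible over $\Z$ on each finite set $\bB(\lambda)$.

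\textbf{Step 5.} By Step 4 the $k_b^\vee$ also span $\cO_R$. By \eqref{eq:units} the coordinate function of $k^\nu_{rs}$ is congruent to $\pm v^{-a_\nu}\rho^\nu_{rs}$ modulo $v^{-1}\cO_R$. Any two of these classes are separated by one of the projections from Step 3, so they are pairwise orthogonal. An orthogonal $\Z$-basis of the standard lattice $\Z^n$ is a signed permutation of the standard basis. By \eqref{eq:ck} the permutation is trivial.
\end{proof}

\subsection{The refined Peter-Weyl theorem}
We can now transfer the cell structure of $\dot U$ to the basis of Theorem \ref{thm:basis}. Recall the labeling \eqref{eq:RSK}.

\begin{cor}\label{cor:PW}
Let $\gfrak$ be of type $ADE$.
\begin{enumerate}
\item The elements $c^\mu_{rs}$ with $\mu\ge\nu$ span a two-sided ideal of $\cB_\cA$. Modulo those with $\mu>\nu$, the $c^\nu_{rs}$ with fixed $s$ span a left module, which over $\Q(v)$ is isomorphic to $\mathcal E_\nu$.
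\item The $\mathcal E_\nu$ with $\mathcal F_\nu\ne\emptyset$ are absolutely simple and pairwise non-isomorphic. They are exactly the simple $\cB$-modules which occur in some $V(\lambda)$. The dimension of $\mathcal E_\nu$ is the trace of $\iota$ on $V_v(\nu)$.
\item The $\cB$-module $V(\lambda)$ has a composition series whose terms are spanned by subsets of $\{c_b\eta_\lambda\}$. Its multiplicities are given by \eqref{eq:branch}.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{thm:main} we may replace $c_b$ by $k_b$. The spans in (1) are ideals and modules by (C1) and \eqref{eq:dom}. By \eqref{eq:units} the map $\rho^\nu$ identifies the $\nu$-th subquotient with $\operatorname{End}(\mathcal E_\nu)$ over $\Q(v)$. Hence each of its left submodules of dimension $|\mathcal F_\nu|$ is isomorphic to $\mathcal E_\nu$. Part (2) was shown in Subsection \ref{sec:cells} and in Step 1 above. Part (3) follows from (1), Theorem \ref{thm:basis}, and (C3).
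\end{proof}

\begin{eg}
For $\gfrak=\slfrak_3$ the weights with $\mathcal F_\nu\neq\emptyset$ are the $\nu=n(\alpha_1+\alpha_2)$. The set $\mathcal F_\nu$ consists of $n+1$ elements, with $(\varepsilon_1,\varepsilon_2)=(k,n-k)$ for $0\le k\le n$. By \eqref{eq:branch} the natural module decomposes into summands of dimensions $1$ and $2$, and the adjoint module into summands of dimensions $1$, $2$, $2$, $3$.
\end{eg}

\subsection{Proof of Proposition \ref{prop:iso}}\label{sec:signs}
The inclusion of a subdiagram induces an inclusion of the algebras $\cK$ which respects the bases up to sign. Relations can therefore be checked in rank at most two. Inequality \eqref{eq:dom} fixes their shape, and associativity fixes almost all signs. Write $k_{i,n}=k_{f_i^{(n)}}$ and $x_i=k_{i,1}$.

\medskip\noindent\textbf{Step 1: rank one.} By \eqref{eq:EF} and \eqref{eq:dom} there are $\kappa_n,\vartheta_n\in\cA$ with
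\begin{align}\label{eq:xk}
  x_ik_{i,n}=\kappa_nk_{i,n+1}+\vartheta_nk_{i,n}.
\end{align}
Here $\vartheta_0=0$ and $\vartheta_1=\pm v\pm v^{-1}$.

At weight zero the sideways crossings $\varphi:F_iE_i\to E_iF_i$ and $\varphi':E_iF_i\to F_iE_i$ satisfy $\varphi\varphi'=-\mathrm{id}$. Moreover $\omega(\varphi)=-\varphi'$ and $\psi(\varphi)=\varphi'$. Hence $(E_iF_i,\varphi)$ defines a class in $K$. The duality sends $(Y,\varphi)$ to $(\psi Y,\psi(\varphi)^{-1})$, so it negates this class. Combined with complex conjugation, it gives a ring involution of $\cK$ which inverts $v$, fixes $x_i$, and sends $k_b$ to $\pm k_b$.

It follows that $\vartheta_1=\pm[2]$. We choose the sign of $x_i$ so that $\vartheta_1=[2]$. The functor $\sigma$ induces a linear anti-involution of $\cK$ which permutes $\{\pm k_b\}$ and sends $k_{i,n}$ to $\pm k_{i,n}$. As $\vartheta_1\ne0$, it fixes $x_i$.

Next let $H$ be the multiplicity space of $E_i^{(n)}F_i^{(n)}1_0$ in $(E_iF_i)^n1_0$. It has graded dimension $([n]!)^2$. Endomorphisms which factor through words of length less than $2n$ act as zero on $H$. Modulo such morphisms, the defining relations show that sideways crossings are invertible and that dots and crossings slide through them. Hence the nil-Hecke algebras of the upward and of the downward strands act on $H$ and commute. By dimension, $H$ is the tensor product of their graded simple modules.

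The involution of $H$ is obtained by reversing orientations and composing with sideways crossings. Thus it exchanges the two nil-Hecke actions, and by Schur's lemma it is the flip of the two factors up to sign. Its graded trace is $\pm[n]_{t^2}!=\pm[n]_q!$. We may therefore choose the signs of the $k_{i,n}$ so that $\kappa_n=[n+1]_q$. In particular $k_{i,2}=x_i^{(2)}$.

\medskip\noindent\textbf{Step 2: $a_{ij}=0$.} By \eqref{eq:dom} one has $x_ix_j=\pm x_jx_i=\pm k_{f_if_j}$. Hence $x_i^2=\kappa k_{i,2}+[2]x_i$ commutes with $x_j$. Comparing the coefficients of $k_{f_if_j}$ gives $x_ix_j=x_jx_i$.

\medskip\noindent\textbf{Step 3: $a_{ij}=-1$.} The commutation relations give
\begin{align*}
  e_{i,1}e_{j,1}e_{i,1}=E_iE_jE_iF_iF_jF_i1_0+E_iE_jF_jF_i1_0.
\end{align*}
Insert the Serre relations for $E_iE_jE_i$ and $F_iF_jF_i$ and commute once more. One obtains
\begin{align}\label{eq:eee}
  e_{i,1}e_{j,1}e_{i,1}=e_{i,2}e_{j,1}+e_{j,1}e_{i,2}+[2]e_{i,2}+e_{i,1}+\sum_{n=1}^2\big(Z_n+\omega(Z_n)\big),
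\end{align}
where $Z_n=E_i^{(n)}F_jE_jF_i^{(n)}1_0$.

All monomials on the right belong to the canonical basis. To see this, apply them to $z_\lambda$ for large $\lambda$, and use that $E^{(n)}F^{(n)}1_m$ is canonical in rank one for $m\le0$. Modulo $v^{-1}$ the vectors $e_{i,2}e_{j,1}z_\lambda$ and $e_{j,1}e_{i,2}z_\lambda$ equal $b\ot b$ for $b=f_i^{(2)}f_j$ and $b=f_jf_i^{(2)}$. Moreover
\begin{align*}
  Z_nz_\lambda=(1\ot F_j)E_i^{(n)}F_i^{(n)}(f_j\ot\eta_\lambda)+v^{-\lambda(h_j)-n}[\lambda(h_j)]\,e_{i,n}z_\lambda,
\end{align*}
which equals $f_i^{(n)}f_j\ot f_jf_i^{(n)}$ modulo $v^{-1}$. In particular $Z_n$ is not fixed by $\omega$.

Write $x=x_i$ and $y=x_j$. By \eqref{eq:eee} one has
\begin{align}\label{eq:xyx}
  xyx=\epsilon\,(x^{(2)}y+yx^{(2)})+\gamma x^{(2)}+\epsilon'x
\end{align}
with $\epsilon,\epsilon'\in\{\pm1\}$ and $\gamma\in\cA$. The first two terms carry the same sign because of the anti-involution induced by $\sigma$.

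We evaluate \eqref{eq:xyx} on the $\cK$-module $\mathcal E_\nu$ for $\slfrak_3$ and $\nu=2(\alpha_i+\alpha_j)$. Its construction in Subsection \ref{sec:cells} used only \eqref{eq:dom}. The set $\mathcal F_\nu$ consists of
\begin{align*}
  u_0=f_j^{(2)}f_i^{(2)},\qquad u_1=f_if_j^{(2)}f_i=f_jf_i^{(2)}f_j,\qquad u_2=f_i^{(2)}f_j^{(2)}.
\end{align*}
In $V_v(\nu)$ one has $e_{i,1}u_0=u_1$, $e_{i,2}u_0=u_2$, and $e_{i,1}u_2=[2][3]u_2$. The same holds for $j$ with $u_0$ and $u_2$ exchanged. After adjusting the signs of the basis of $\mathcal E_\nu$ we get
\begin{align*}
  xu_0&=u_1,& xu_1&=[2]u_1+\kappa u_2,& xu_2&=\theta u_2,\\
  yu_2&=\delta u_1,& yu_1&=[2]u_1+\delta'\kappa u_0,& yu_0&\in\cA u_0,
\end{align*}
with $\delta,\delta'\in\{\pm1\}$. The element $\theta\in\cA$ is nonzero modulo $2$. Also $x^{(2)}u_0=u_2$ and $x^{(2)}u_1=\theta u_2$, and $x^{(2)}u_2=\theta'u_2$ for some $\theta'$.

Apply \eqref{eq:xyx} to $u_0$. The coefficient of $u_1$ gives $[2]^2+\delta'\kappa=\epsilon\delta+\epsilon'$. As $[2]^2=2-\kappa$, this forces $\delta'=\epsilon'=\epsilon\delta=1$. Now apply \eqref{eq:xyx} to $u_2$. The coefficients of $u_1$ and $u_2$ give
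\begin{align*}
  \delta[2]\theta=\theta',\qquad \delta\kappa\theta=2\theta+\gamma\theta'.
\end{align*}
Hence $\gamma[2]=\kappa-2\delta$. The element $\kappa+2=4-[2]^2$ is not divisible by $[2]$ in $\cA$. Therefore $\delta=\epsilon=1$ and $\gamma=-[2]$, so \eqref{eq:xyx} is Relation \eqref{eq:cubic}. By Proposition \ref{prop:rel} there is a homomorphism $\Phi:\cB\to\cK\ot_\cA\Q(v)$ with $\Phi(X_i)=x_i$.

\medskip\noindent\textbf{Step 4: divided powers.} We show that $\vartheta_n=\theta_n$. Stay in type $A_2$, and let $\lambda(h_i)=0$ and $\lambda(h_j)=n$. Let $V$ be the quotient of $\cK$ by the left ideal spanned by the $k_b$ with $b\notin\bB(\lambda)$. By Theorem \ref{thm:mod2} its reduction modulo $2$ is that of $V(\lambda)_\cA$. Hence the class of $1$ generates $V\ot_\cA\Q(v)$ under $x$ and $y$. This class is annihilated by $x$.

By \eqref{eq:serre} the element $P_1[x;y]$ is a polynomial in $x$. So $y$ maps the generalized $\theta_m$-eigenspace of $x$ into the sum of those for $\theta_{m-1}$, $\theta_m$, and $\theta_{m+1}$. Consequently every eigenvalue of $x$ on $V$ is some $\theta_m$.

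The element $e_{i,n+1}$ annihilates ${}^\omega V_v(\lambda)\ot V_v(\lambda)$, so $k_{i,n+1}$ annihilates $V$ by \eqref{eq:dom}. The element $k_{i,n}$ does not, as one sees modulo $2$. By \eqref{eq:xk} the scalar $\vartheta_n$ is therefore an eigenvalue of $x$. As $\vartheta_n\equiv[n][n+1]$ modulo $2$, we conclude that $\vartheta_n=\theta_n$. Hence $\Phi(X_i^{(n)})=k_{i,n}$ and $\Phi(\cB_\cA)\subseteq\cK$.

\medskip\noindent\textbf{Step 5: bijectivity.} Modulo $2$ the map $\Phi:\cB_\cA\to\cK$ is the isomorphism of Theorem \ref{thm:mod2}. Both algebras are free over $\cA$, so $\Phi$ is injective.

For each $b\in\bB$ there is a monomial $g=f_{i_1}^{(n_1)}\cdots f_{i_l}^{(n_l)}$ which equals $b$ plus a combination of smaller basis elements of the same weight, for a fixed order on $\bB$, see \cite[7.8]{Lus90}. The product $e_{i_1,n_1}\cdots e_{i_l,n_l}$ equals $g^+g^-1_0$ up to terms of smaller height. It therefore contains $\beta_b$ with coefficient $1$, and any other $\beta_{b'}$ which occurs has smaller height or is smaller in the chosen order. Taking traces, the product $k_{i_1,n_1}\cdots k_{i_l,n_l}$ equals $\pm k_b$ plus a combination of such $k_{b'}$. By induction $\Phi$ is surjective.

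The two involutions of $\cK$ found in Step 1 fix all $x_i$. Hence they correspond to the bar involution and to $*$, and Proposition \ref{prop:iso} follows.\qed

\end{document}
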